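# Static Analysis of Deterministic Negotiations: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza, Muscholl and Walukiewicz proved that every Mazurkiewicz-invariant analysis of a sound deterministic negotiation diagram reduces to a linear number of analyses of sequential flow-graphs, none larger than the diagram. Their proof goes through a structure theory of circuits and subnegotiations.

We give a short proof from the definitions, for the same algorithm and the same time bound. We order the nodes so that every non-final node has an outcome sending all its processes to smaller nodes. In this order, the greatest occupied node of a reachable configuration is always enabled. One induction then shows that a set of processes running on its own always stops in the same place, and the theorem follows by commuting independent steps.

## 1. Introduction

A concurrent system can have exponentially many global states, so a dataflow analysis that visits all of them is usually too expensive. For some classes of systems the exact result can be obtained without visiting them.

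Negotiation diagrams, introduced by Esparza and Desel [6], provide such a class. Processes meet at nodes, agree on an outcome, and move on. A diagram is *deterministic* if the outcome fixes the next node of each participant, and *sound* if termination always remains possible. Sound deterministic diagrams are close to sound free-choice workflow nets, and polynomial algorithms are known for their summaries [3] and expected costs [8].

Esparza, Muscholl and Walukiewicz [10] found a general theorem behind these algorithms. If independent steps have commuting transformers, then the "merge over all paths" (MOP) of a sound deterministic diagram $\mathcal N$ can be computed in time $O(|\mathcal N|(T+|\mathcal N|))$, where $T$ is the cost of analyzing a flow-graph of size $|\mathcal N|$.

Their proof starts from two earlier results, on realizing paths [9] and on loops [7]. It derives a Domination Lemma for circuits, and from that a Unique Configuration Lemma. It then constructs two families of subnegotiations, proves them sound, and shows that replacing them by single outcomes preserves the MOP.

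This paper gives a direct proof of the theorem that uses no earlier result. Its contributions are:

(1) We prove the Unique Configuration Lemma in a few lines, from an order on the nodes. The argument involves no paths or circuits.

(2) We verify the algorithm by one identity between sets of runs of the original diagram. No subnegotiation or rewritten diagram has to be constructed or proved sound.

(3) We recover the decomposition results of [10] as corollaries, and show that the proof also applies to sums such as expected costs. Neither is needed for the main theorem.

*Organization of the paper.* Section 2 recalls the model and the analysis problem. Section 3 introduces the order. Section 4 proves the main theorem, and Section 5 treats expected costs. The appendix contains the proofs of two standard lemmas and of the results in (3).

**Related work.** The main theorem, the algorithm, and the statements of Lemmas 2 and 5 and Theorem 1 are, up to presentation, from [10]. The reduction algorithm of Desel, Esparza and Hoffmann [3] also rests on an analysis of loops. Later work on learning negotiations [13] takes unique configurations from [10]. We know of no shorter proof of the theorem in the literature.

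For free-choice nets, the closest relatives of Lemma 5 are the blocking theorem of Gaujal, Haar and Mairesse [11] and van der Aalst's theorem that, given a home cluster, a reachable marking is determined by its enabled transitions. Van der Aalst [1] proves the latter with disentangled paths and conflict-pairs. Wehler [15] proves the live and bounded case by exhausting the net with CP-subnets.

Steering a net by fixing one outcome of each choice is the classical technique of *allocations* [2]; see [12] for a recent use. A directed allocation offers some path to a target, whereas ours makes every successor smaller. We construct it by the usual marking procedure for attractors in games. Lemma 1 is standard trace theory [4], and the unfolding in Section 4 is Arden's rule. What we believe to be new is Lemma 4 and its use in place of the structure theory.

## 2. Negotiations

A *deterministic negotiation diagram* $\mathcal N$ has a finite set $\mathit{Proc}$ of processes and a finite set of nodes. Each node $n$ has a nonempty *domain* $\mathit{dom}(n)\subseteq \mathit{Proc}$ and a finite set of *outcomes*. A *location* is a pair $\ell=(n,a)$ with $a$ an outcome of $n$; its domain is that of $n$. For each $p\in \mathit{dom}(n)$, it has a *successor* $\delta(n,a,p)$, a node whose domain contains $p$.

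There are two distinct nodes $n_{\mathit{init}}$ and $n_{\mathit{fin}}$ with domain $\mathit{Proc}$, and $n_{\mathit{fin}}$ is the only node without outcomes. The size $|\mathcal N|$ is the number of nodes plus the number of entries of $\delta$.

A *configuration* $C$ maps each process to a node whose domain contains it. A node $n$ is *occupied* if some process is at $n$, and *enabled* if all processes of $\mathit{dom}(n)$ are. If $n$ is enabled, any location $(n,a)$ can be *executed*. This moves each $p\in \mathit{dom}(n)$ to $\delta(n,a,p)$ and leaves the other processes in place. A *run* is a finite sequence $w$ of locations executed in turn, written $C\xrightarrow{w}C'$.

In $C_{\mathit{init}}$ all processes are at $n_{\mathit{init}}$, and in $C_{\mathit{fin}}$ all are at $n_{\mathit{fin}}$. A run from $C_{\mathit{init}}$ to $C_{\mathit{fin}}$ is *successful*. A configuration is *reachable* if some run from $C_{\mathit{init}}$ ends in it. The diagram is *sound* if every reachable configuration has a run to $C_{\mathit{fin}}$. (The definition in [10] also allows a process to have no successor. Soundness excludes this at every node that can be executed.)

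From now on $\mathcal N$ is sound and deterministic. By soundness, a node occupied in a reachable configuration is enabled in some later one. So the nodes that can become enabled are exactly those accessible from $n_{\mathit{init}}$ along $\delta$. We delete the others, in linear time.

**Example.** The following diagram has processes $p,q,r$. Successors are listed in the order of the domain.

| node | domain | outcome $a$ | outcome $b$ |
|---|---|---|---|
| 6 (initial) | $p,q,r$ | 4, 4, 5 | |
| 5 | $r$ | 1 | |
| 4 | $p,q$ | 3, 2 | |
| 3 | $p$ | 2 | 3 |
| 2 | $p,q$ | 0, 1 | 4, 4 |
| 1 | $q,r$ | 0, 0 | |
| 0 (final) | $p,q,r$ | | |

### 2.1. Static analysis frameworks

An *analysis framework* consists of a complete lattice $D$ and a transformer $⟦\ell⟧:D\to D$ for each location. Transformers are *distributive*: they preserve joins of nonempty sets [14].¹ Put
$$⟦\ell_1\cdots\ell_k⟧=⟦\ell_k⟧\circ\cdots\circ⟦\ell_1⟧,\qquad ⟦K⟧=\bigsqcup_{w\in K}⟦w⟧$$
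for a nonempty set $K$ of words. Then $⟦K⟧$ is distributive, unions of sets become joins, and
$$⟦KK'⟧=⟦K'⟧\circ⟦K⟧. \tag{1}$$

A *scheduler* $S$ assigns to each run from $C_{\mathit{init}}$ a node enabled at its end. A run $\ell_1\cdots\ell_k$ is *compatible* with $S$ if each $\ell_{i+1}$ is a location of $S(\ell_1\cdots\ell_i)$. Let $⟦\mathcal N,S⟧$ be the join of $⟦w⟧$ over the successful runs $w$ compatible with $S$. The result $⟦\mathcal N⟧$ of the analysis is the join, or the meet, of $⟦\mathcal N,S⟧$ over all schedulers.

A *flow-graph* is a finite directed multigraph with an entry and an exit, whose edges carry transformers. Its MOP is the join of the composed transformers over all paths from entry to exit. As in [10], the labels may be results of earlier MOP computations. We let $T$ bound the cost of computing the MOP of a flow-graph of size at most $|\mathcal N|$.

¹ *The distributive law is printed with meets in [10], but the proof there applies it to the operation that merges runs, which is the join. We state the law as it is used. Reversing the order of $D$ gives the version with meets in both places.*

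### 2.2. Mazurkiewicz-invariant frameworks

Two locations are *independent* if their domains are disjoint. We write $v\equiv w$ if $v$ arises from $w$ by repeatedly swapping adjacent independent locations. For sets of words, $K\equiv K'$ means that each word of either set is equivalent to a word of the other. This relation is preserved by union and concatenation.

A framework is *Mazurkiewicz invariant* if independent locations have commuting transformers. In that case $K\equiv K'$ implies $⟦K⟧=⟦K'⟧$.

**Lemma 1.** *Let $C\xrightarrow{w}C'$.*

*(a) If $v\equiv w$, then $C\xrightarrow{v}C'$.*

*(b) If a node $n$ is enabled in $C$ but not in $C'$, then $w\equiv\ell w'$ for some location $\ell$ of $n$ and some $w'$.*

**Lemma 2.** *Every successful run is equivalent to one compatible with any given scheduler. Hence, for a Mazurkiewicz-invariant framework, $⟦\mathcal N⟧$ is the join of $⟦w⟧$ over all successful runs $w$.*

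## 3. Ordering Sound Negotiation Diagrams

We first show that a set of processes running on its own always stops in the same place (Section 3.1). We then use this to factor runs (Section 3.2).

### 3.1. Unique maximal configurations

Let $X\subseteq \mathit{Proc}$. An *$X$-run* is a run whose locations all have domains included in $X$. A configuration is *$X$-blocked* if no such location can be executed in it. An $X$-run is *maximal* if it ends in an $X$-blocked configuration. We write $M_X(C)$ for the set of maximal $X$-runs from $C$.

**Theorem 1.** *If $C$ is reachable, then $M_X(C)$ is nonempty and all its runs end in the same configuration.*

The proof consists of three lemmas.

**Lemma 3 (Order Lemma).** *The nodes can be linearly ordered so that $n_{\mathit{fin}}$ is least and every other node $n$ has an outcome whose successors are all smaller than $n$.*

*Proof.* Start a list with $n_{\mathit{fin}}$. As long as some unlisted node has an outcome whose successors are all listed, append it. We show that the finished list contains every node, and so gives the order.

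Suppose that $C\xrightarrow{(n,a)}C'$ and that all nodes occupied in $C'$ are listed. Then the successors of $(n,a)$ are listed, hence so is $n$, and hence so are all nodes occupied in $C$. Apply this backwards along a run to $C_{\mathit{fin}}$. By soundness, every node occupied in a reachable configuration is listed. ∎

Fix such an order $<$. Call a location $(n,a)$ *descending* if its successors are all smaller than $n$. Descending locations cannot be executed forever, and every enabled non-final node offers one. So from any configuration, executing descending locations with domain included in $X$ for as long as possible gives a maximal $X$-run.

In the example, the numerical order works and all outcomes $a$ are descending.

**Lemma 4 (Top Lemma).** *The greatest node occupied in a reachable configuration is enabled in it.*

*Proof.* Let $m$ be the greatest node occupied in $C$. If $m=n_{\mathit{fin}}$, then $C=C_{\mathit{fin}}$. Otherwise take a maximal $\mathit{Proc}$-run of descending locations from $C$. By soundness it ends in $C_{\mathit{fin}}$, so it executes $m$. At that moment all processes of $\mathit{dom}(m)$ are at $m$. They started at or below $m$ and can only move down, so they were already at $m$ in $C$. ∎

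**Lemma 5 (Unique Configuration Lemma).** *Two reachable $X$-blocked configurations that agree outside $X$ are equal.*

*Proof.* Among all counterexamples $(X,C,C')$, choose one in which the greatest node $m$ occupied in $C$ or $C'$ is as small as possible. Say $m$ is occupied in $C$. Since $C\ne C'$, we have $m\neq n_{\mathit{fin}}$.

By Lemma 4, $m$ is enabled in $C$. Since $C$ is $X$-blocked, some $p\in \mathit{dom}(m)$ lies outside $X$. Then $C'(p)=C(p)=m$, so by Lemma 4, $m$ is enabled in $C'$ too.

Execute the same descending location of $m$ in both configurations, and put $Y=X\setminus \mathit{dom}(m)$. The two new configurations are reachable and agree outside $Y$. The processes of $Y$ have not moved, so the new configurations still differ and are $Y$-blocked. They occupy only nodes smaller than $m$, contradicting the choice of $m$. ∎

Theorem 1 follows. Descending locations provide a maximal $X$-run from $C$. Every maximal $X$-run from $C$ ends in a reachable $X$-blocked configuration that agrees with $C$ outside $X$, and by Lemma 5 there is only one.

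### 3.2. The runs of a node

For a non-final node $n$, choose a reachable configuration $C$ enabling $n$ and put
$$L(n)=M_{\mathit{dom}(n)}(C).$$
These runs involve only the processes of $\mathit{dom}(n)$, which all start at $n$. So $L(n)$ does not depend on $C$, and each of its runs begins with a location of $n$. By soundness, $L(n_{\mathit{init}})$ is the set of successful runs.

By Theorem 1, all runs of $L(n)$ take a process $p\in \mathit{dom}(n)$ to the same node $F(n)(p)$. One of these runs uses only descending locations, so
$$F(n)(p)<n\qquad\text{for all }p\in \mathit{dom}(n). \tag{2}$$
If $C$ enables $n$, we write $C[n]$ for the result of moving each $p\in \mathit{dom}(n)$ to $F(n)(p)$. This is where every run of $L(n)$ leads from $C$.

**Lemma 6 (Splitting Lemma).** *Let $C$ be a reachable configuration enabling a non-final node $m$ with $\mathit{dom}(m)\subseteq X$. Then*
$$M_X(C)\equiv L(m)\,M_X(C[m]).$$

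*Proof.* The right side is included in the left. Conversely, let $w\in M_X(C)$, and write $w\equiv uv$ with $u$ a $\mathit{dom}(m)$-run that is as long as possible.

Suppose that after $u$ some non-final node with domain included in $\mathit{dom}(m)$ is enabled. It is no longer enabled after $v$, because $uv$ is a maximal $X$-run. By Lemma 1(b) we can move one of its locations to the front of $v$ and so lengthen $u$, a contradiction. Hence $u\in L(m)$, the run $u$ ends in $C[m]$, and $v\in M_X(C[m])$. ∎

The structural results of [10] can now be read off. We do not use them later.

**Corollary 1.** *Let $n$ be a non-final node with domain $X$.*

*(i) Exactly one reachable configuration $I(n)$ enables $n$ and no other node.*

*(ii) Every $X$-run from $I(n)$ extends to a maximal one. All maximal ones end in the same configuration, and none executes a node occupied in that configuration.*

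*(iii) The same holds for the runs that start after executing a fixed location of $n$ in $I(n)$ and use only domains strictly included in $X$.*

*(iv) If $n$ is the least node of a circuit of the successor relation, then $X$ includes the domain of every node of the circuit.*

Parts (ii) and (iii) express the soundness of the subnegotiations of [10], and (iv) is their Domination Lemma.

## 4. Computing the MOP

Algorithm 1 computes $⟦L(n)⟧$ and $F(n)$ for every non-final node, smaller domains first, and stores them as $\mathit{val}(n)$ and $\mathit{end}(n)$. For each domain $X$ it builds a flow-graph $G_X$. Its vertices are the non-final nodes of domain $X$ and one further vertex $\mathit{exit}$. Each location $\ell$ of domain $X$ gives one edge, which stands for $\ell$ followed by the activity of smaller groups of processes. The variable $E_\ell$ records the positions of the processes of $X$.

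**Algorithm 1.**

```
 1  for each domain X of a non-final node, proper subsets first:
 2     for each location ℓ = (n,a) with dom(n) = X:
 3        E_ℓ(p) := δ(n,a,p) for all p in X
 4        s := the flow-graph with one edge, labelled ⟦ℓ⟧
 5        while E_ℓ enables some node m with dom(m) ⊊ X:
 6           E_ℓ(p) := end(m)(p) for all p in dom(m)
 7           extend the path s by an edge labelled val(m)
 8        t(ℓ) := the non-final node of domain X enabled by E_ℓ,
                  or exit if there is none
 9        add to G_X an edge ℓ from n to t(ℓ), labelled MOP(s)
10     for each non-final node n with dom(n) = X:
11        val(n) := MOP(G_X with entry n)
12        end(n) := E_ℓ for the last edge ℓ of some path from n to exit
13  return val(n_init)
```

This is the algorithm of [10] with its results kept in tables. There, a treated node $m$ is rewritten to have a single outcome, with successors $\mathit{end}(m)$ and transformer $\mathit{val}(m)$. Lines 3–7 then execute the one trace of their subnegotiation $\mathcal N|_\ell$, and the part of $G_X$ accessible from $n$ is the flow-graph of their $\mathcal N|_n$. They skip a domain whose nodes already have the rewritten form; for such a domain our round just copies the outcomes into the tables. The two versions thus record the same results, and the next lemma verifies both.

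**Lemma 7.** *Let the framework be Mazurkiewicz invariant. No node is chosen twice in one execution of the while loop. After the round for $X$, every non-final node $n$ of domain $X$ satisfies $\mathit{val}(n)=⟦L(n)⟧$ and $\mathit{end}(n)=F(n)$.*

*Proof.* We use induction on the rounds. Fix a location $\ell$ of a node $n$ with domain $X$. Take a reachable $C$ enabling $n$, and let $C\xrightarrow{\ell}C_0$. Let $m_1,m_2,\dots$ be the nodes chosen in line 5, and put $C_i=C_{i-1}[m_i]$. Each $C_i$ is reachable, and by the induction hypothesis its restriction to $X$ is the value of $E_\ell$ after $i$ iterations.

By (2), processes only move down during the loop, and those of $\mathit{dom}(m_i)$ move below $m_i$. So no node is chosen twice, and the loop stops at some $C_k$.

In $C_k$ no node with domain strictly included in $X$ is enabled. So either $t(\ell)$ is a node and $M_X(C_k)=L(t(\ell))$, or $t(\ell)=\mathit{exit}$ and $M_X(C_k)=\{\varepsilon\}$. Put $L(\mathit{exit})=\{\varepsilon\}$ and
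$$K_\ell=\ell\,L(m_1)\cdots L(m_k).$$
By (1) and the induction hypothesis, the edge $\ell$ of $G_X$ is labelled $⟦K_\ell⟧$.

The runs of $L(n)$ that begin with $\ell$ form the set $\ell\,M_X(C_0)$. Applying Lemma 6 to it $k$ times, and taking the union over $\ell$, gives
$$L(n)\equiv\bigcup_{\ell\text{ location of }n}K_\ell\,L(t(\ell)). \tag{3}$$
Unfolding (3) yields
$$L(n)\equiv\bigcup\{\,K_{\ell_1}\cdots K_{\ell_r}\mid \ell_1\cdots\ell_r\text{ is a path of }G_X\text{ from }n\text{ to }\mathit{exit}\,\}. \tag{4}$$
Indeed, each word on the right is equivalent to one on the left by induction on $r$. The converse follows by induction on the length of the word, since no $K_\ell$ contains $\varepsilon$.

Apply $⟦\cdot⟧$ to (4). By invariance and (1), $⟦L(n)⟧$ is the MOP of $G_X$ with entry $n$, which is $\mathit{val}(n)$.

Since $L(n)$ is nonempty, (4) shows that the path required in line 12 exists. For any such path, a word of $K_{\ell_1}\cdots K_{\ell_r}$ takes the processes of $X$ from $n$ to $E_{\ell_r}$. It is equivalent to a run of $L(n)$, so $E_{\ell_r}=F(n)$ by Lemma 1(a). ∎

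**Example.** In the diagram of Section 2, write $4a$ for $(4,a)$, and so on. The rounds for $\{p\}$, $\{r\}$ and $\{q,r\}$ evaluate $L(3)=(3b)^*\,3a$, $L(5)=\{5a\}$ and $L(1)=\{1a\}$.

The graph $G_{\{p,q\}}$ has three edges: $4\to2$ for $4a\,L(3)$, then $2\to4$ for $2b$, and $2\to\mathit{exit}$ for $2a$. Hence
$$L(4)\equiv 4a\,L(3)\,\bigl(2b\;4a\,L(3)\bigr)^*\,2a,\qquad F(4)=(0,1).$$
The last round evaluates $L(6)\equiv 6a\,L(4)\,L(5)\,L(1)$.

By Lemmas 7 and 2, the algorithm returns $⟦L(n_{\mathit{init}})⟧=⟦\mathcal N⟧$. It remains to count its steps.

There is one MOP computation per location and one per non-final node, each on a flow-graph of size at most $|\mathcal N|$. To run the while loop, keep for each node the number of processes at it, together with a list of the enabled nodes. The iteration for $m$ then costs $O(|\mathit{dom}(m)|)$. No node is chosen twice, so the loop costs $O(|\mathcal N|)$. Line 12 is a graph search, and grouping and sorting the nodes by domain takes time $O(|\mathcal N|^2)$. We have proved the main theorem of [10]:

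**Theorem 2.** *For every sound deterministic negotiation diagram $\mathcal N$ and every Mazurkiewicz-invariant analysis framework, Algorithm 1 terminates and returns $⟦\mathcal N⟧$. It runs in time $O(|\mathcal N|(T+|\mathcal N|))$, where $T$ is the cost of the analysis on flow-graphs of size $|\mathcal N|$.*

## 5. Expected Costs

Expected costs are among the applications in [10]. They are accumulated by a sum, which unlike a join is not idempotent. Our proof covers them because it counts nothing twice.

**Lemma 8.** *Each equivalence class of successful runs contains exactly one run compatible with a given scheduler. Each class of $L(n)$ arises on the right of (4) from exactly one path and one choice of classes in the factors $L(m_i)$.*

Give the locations weights in a complete semiring, that is, one in which arbitrary sums exist and products distribute over them. Assume that independent locations have commuting weights. Read $⟦K⟧$ as the sum of the weights of the classes meeting $K$, and MOP as the sum over paths. By Lemma 8, identity (4) still gives $\mathit{val}(n)=⟦L(n)⟧$. So Algorithm 1 returns the total weight of the successful runs compatible with any scheduler.

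For expected costs, take the expectation semiring [5]: pairs in $[0,\infty]^2$, added componentwise and multiplied by $(x,y)(x',y')=(xx',\,xy'+x'y)$. A location with probability $x$ and cost $c\ge0$ has weight $(x,xc)$. The second component of the result is the expected cost. Negative costs are handled by a separate computation for their absolute values.

## 6. Conclusions

We have proved the theorem of [10] from one consequence of soundness: the nodes can be ordered so that every non-final node has a descending outcome. The order makes maximal runs end in a unique configuration, and by (2) it also bounds the loop of the algorithm. The algorithm itself never computes it.

The running time is that of [10]. Their question of whether the degree of the polynomial can be lowered is not addressed here.

## Appendix

### Proofs from Section 2.2

*Proof of Lemma 1.* (a) Independent locations test and move disjoint sets of processes, so they can be executed in either order with the same result.

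(b) Some process of $\mathit{dom}(n)$ moves during $w$. Let $\ell$ be the first location of $w$ whose domain meets $\mathit{dom}(n)$. All processes of $\mathit{dom}(n)$ are still at $n$ when $\ell$ is executed, so $\ell$ is a location of $n$. It is therefore independent of all earlier locations and can be moved to the front. ∎

*Proof of Lemma 2.* Let $w$ be successful. Write $w\equiv uv$ with $u$ compatible with $S$ and as long as possible. If $v\neq\varepsilon$, the configuration after $u$ is not $C_{\mathit{fin}}$. So $S(u)$ is a non-final node, enabled after $u$ but not after $uv$. Lemma 1(b) then lets us lengthen $u$, a contradiction. Thus $w\equiv u$.

By invariance, $⟦\mathcal N,S⟧$ is therefore the join over all successful runs, whatever $S$ is. ∎

### Proofs from Section 3.2

*Proof of Corollary 1.* (i) Put $Y=\mathit{Proc}\setminus X$. From a reachable configuration enabling $n$, take a maximal $Y$-run. Afterwards $n$ is still enabled, and every enabled node shares a process with $n$, hence equals $n$. Any two configurations enabling only $n$ are $Y$-blocked and agree outside $Y$, so Lemma 5 gives uniqueness.

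(ii) Descending locations extend any $X$-run to a maximal one, and Theorem 1 gives the common end. Suppose an $X$-run executes $m$. Cut it just before that step and extend it by descending locations to a maximal one. All processes of $\mathit{dom}(m)$ end below $m$, so $m$ is not occupied in the common end.

(iii) The proof of Lemma 6 applies unchanged to maximal runs over domains strictly included in $X$, provided $\mathit{dom}(m)\subsetneq X$. Replace $C$ by $C[m]$ for as long as such an $m$ is enabled. This stops by (2), and every maximal run ends where it stops. The rest is as in (ii).

(iv) We show that each node of the circuit is executed in some $X$-run from $I(n)$. This holds for $n$. Suppose it holds for $m$, and let $m'=\delta(m,a,p)$ be the next node of the circuit. Cut the run just before $m$, execute $(m,a)$, and extend to a maximal $X$-run. If $m'$ were not executed in the extension, then $m'=F(n)(p)<n$ by (2), contradicting the minimality of $n$. ∎

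### Proofs from Section 5

*Proof of Lemma 8.* Equivalent words have the same length and the same projection on each process. Two distinct compatible runs of the same length first differ at two locations of one node, so they are not equivalent. Together with Lemma 2, this proves the first claim.

For the second, the class of a run of $L(n)$ determines its first location $\ell$, by projection on a process of $n$. It also determines the class of the rest of the run. By induction on length along (3), it suffices to show that in Lemma 6 the class of $uv$ determines the classes of $u\in L(m)$ and of $v$.

Call an occurrence of a location in $uv$ *late* if its domain is not included in $\mathit{dom}(m)$, or if it is dependent on an earlier late occurrence. Swapping adjacent independent locations preserves lateness. No occurrence in $u$ is late.

Every occurrence in $v$ is late, by induction from left to right. Either it depends on an earlier occurrence in $v$, or it can be executed in the $\mathit{dom}(m)$-blocked configuration $C[m]$. In the latter case its domain is not included in $\mathit{dom}(m)$. So $v$ consists of the late occurrences and $u$ of the others, and both classes are determined. ∎
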